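\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\partial}\newcommand{\pt}{\partial_t}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}\newcommand{\lea}{\lessapprox}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\def\<{\langle}\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Semilinear waves on long range manifolds]{The Strauss conjecture and almost
global existence on long range asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

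\begin{abstract}
We study small solutions of semilinear wave equations on $(\R^d,\g)$, $d\ge3$, where
$\g$ is non-trapping and differs from the flat metric by a symbol of order $-\rho$. No
symmetry is assumed. For every $\rho>0$ we prove almost global existence for quadratic
nonlinearities when $d=3$, and the Strauss conjecture when $d=3,4$. For $d\ge5$ we prove
the Strauss conjecture when $\rho\ge1/p_c$, where $p_c>1$ is the Strauss exponent. In
particular it holds in every dimension $d\ge3$ when $\rho\ge1$. The blow-up half is proved
for all $d\ge 3$ and $\rho>0$.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction and Main Results}

This paper treats two questions about small solutions of semilinear wave equations on
non-trapping asymptotically Euclidean manifolds. The first is how fast the metric must
approach the flat one for the Minkowski theory to persist. The second is whether the
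Strauss conjecture holds on these manifolds in more than four space dimensions.

In Minkowski space with $d=3$, equations that are quadratic in $u'=(\pt u,\nabla u)$ have
almost global solutions, by John and Klainerman \cite{JK}. Keel, Smith and Sogge
\cite{KSS} deduced this from a weighted $L^2$ bound, now called the KSS estimate. For the
nonlinearity $|u|^p$, Strauss conjectured that the threshold for global existence is the
positive root $p_c=p_c(d)$ of
\[(d-1)p^2-(d+1)p-2=0.\]
This is due to John \cite{John} for $d=3$. In general dimensions, blow-up for $p\le p_c$
was proved in \cite{Sid,YZ,Zh07}. Existence for $p>p_c$ was proved by Georgiev, Lindblad
and Sogge \cite{GLS}; see also Tataru \cite{Ta}.

For metrics that approach the flat one at the rate $\<x\>^{-\rho}$, Bony and H\"afner
\cite{BH} proved local energy decay. Sogge and Wang \cite{SW} then obtained KSS and
Strichartz estimates for all $\rho>0$. For $d=3$ they deduced almost global existence when
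$\rho>1$, and the Strauss conjecture when the metric is radial. They asked what the
natural assumption on $\rho$ is. Wang and Yu \cite{WY} treated $d=3,4$ without symmetry,
for faster decay. Metcalfe and Wang \cite{MW} and Wang \cite{W17} allow a long range part
only if it is radial. The existence theory near $p_c$ on curved backgrounds has remained
in dimensions at most four (see the discussion in \cite{AMW}). For $d\ge 3$, blow-up is
known when the non-radial part of the metric decays exponentially \cite{WaYo,LW}. Liu and
Wang \cite{LW} list as open both blow-up under polynomial decay and existence in high
dimensions.

We use two ideas. The first is to take the rotation fields from geodesic polar coordinates
at infinity. Such coordinates are well known in scattering theory; see \cite{HTW} and
\cite[Appendix A]{BM}. In them the second order part of the perturbation is tangent to
the spheres, so its commutator with a rotation is short range for every $\rho>0$.

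The second idea is needed for $d\ge5$, where $p_c<2$. We do not prove the estimate of
\cite{GLS} on the manifold. Instead we propagate slightly more than $3/2$ derivatives
along translations, rotations and dilations, in a norm without decay. This is just within
the smoothness of $|u|^p$. It allows us to treat $(\Delta_\g-\Delta)u$ as a forcing term in
the flat estimate, which in turn supplies the decay that the first step needs.

We turn to the statements. Let $\cS^m$ be the class of smooth functions on $\R^d$ with
$\pa^\al c=O(\<x\>^{m-|\al|})$ for all $\al$. As in \cite{SW}, $d\ge3$ and
$\g=\sum g_{ij}dx^idx^j$ is a Riemannian metric with
\begin{gather}
\tag{H1} g_{ij}-\de_{ij}\in\cS^{-\rho}\quad\text{for some }\rho>0,\\
\tag{H2} \g\text{ is non-trapping.}
\end{gather}
We write $\Box_\g=\pt^2-\Delta_\g$, $\Box=\pt^2-\Delta$ and $r=|x|$. Hypothesis (H1) gets
weaker as $\rho$ decreases, so in the proofs we take $\rho<1$. By Lemma \ref{normal}, after
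a change of variables $x\mapsto x+O(\<x\>^{1-\rho})$ which preserves (H1) and (H2),
\begin{equation}\label{nf}
\g=dr^2+r^2\mathfrak h(r)\quad\text{for } r\ge R_0,
\end{equation}
where $\mathfrak h(r)$ is a metric on $S^{d-1}$. In these coordinates we put
\[\Omega=\{x_i\pa_j-x_j\pa_i\},\qquad Y=\{\pa_x,\Omega\},\qquad Z=\{\pt,Y\}.\]
Let $Q$ be a quadratic form with coefficients in $\cS^0$. This class contains the constant
coefficient forms and is preserved by the change of variables.

\begin{thm}\label{thm-ag}
Let $d=3$ and assume {\rm(H1)} and {\rm(H2)} with any $\rho>0$. There is $c>0$ with the
following property. If $u_0,u_1\in C_0^\infty(\R^3)$ satisfy
\[\sum_{|\al|\le4}\|Y^\al(\nabla u_0,u_1)\|_{L^2}\le\de\]
and $\de$ is small, then $\Box_\g u=Q(u')$, $(u,\pt u)|_{t=0}=(u_0,u_1)$, has a unique
smooth solution for $0\le t\le\exp(c/\de)$. For $Q=(\pt u)^2$ this lifespan is optimal, up
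to the value of $c$.
\end{thm}

The linear estimate behind this removes the condition $\rho>1$ from
\cite[Theorem 1.3]{SW}. For a fixed $0<\ep<\rho/4$, let
\[\|u\|_{LE_T}=\|u'\|_{L^\infty_TL^2_x}
+\frac{\|\<x\>^{-1/2}u'\|_{L^2_TL^2_x}}{(\ln(2+T))^{1/2}}
+\Big\|\<x\>^{-\frac12-\ep}\Big(|u'|+\frac{|u|}{\<x\>}\Big)\Big\|_{L^2_TL^2_x}.\]

\begin{thm}\label{thm-kss}
Assume {\rm(H1)} and {\rm(H2)} with $\rho>0$. Let $u$ be smooth and compactly supported in
$x$, with $\Box_\g u=F_1+F_2$. For $k\ge0$, uniformly in $T\ge1$,
\[\sum_{|\al|\le k}\|Z^\al u\|_{LE_T}\les\sum_{|\al|\le k}\Big(\|(Z^\al u)'(0)\|_{L^2}
+\|Z^\al F_1\|_{L^1_TL^2_x}+\|\<x\>^{\frac12+\ep}Z^\al F_2\|_{L^2_TL^2_x}\Big).\]
\end{thm}

Next we fix $u_0,u_1\in C_0^\infty(\R^d)$ and consider
\begin{equation}\label{slw}
\Box_\g u=F_p(u),\qquad u(0)=\de u_0,\quad\pt u(0)=\de u_1 .
\end{equation}
Here $F_p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and
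\begin{equation}\label{Fp}
|F_p^{(j)}(u)|\les|u|^{p-j},\qquad j=0,1,2 .
\end{equation}

\begin{thm}\label{thm-strauss}
Assume {\rm(H1)} and {\rm(H2)}, and let $p>p_c(d)$. Then \eqref{slw} has a global solution
for all small $\de$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d=3$ or $d=4$, and $\rho>0$ is arbitrary;
\item[(b)] $d\ge5$, $p\le\frac{d+3}{d-1}$, and
\begin{equation}\label{thr}
\rho>\frac2{p-1}-\frac{d-1}2 .
\end{equation}
\end{enumerate}
\end{thm}

The right side of \eqref{thr} decreases from $1/p_c$ at $p=p_c$ to $0$ at the conformal
power $\frac{d+3}{d-1}$. So if $\rho\ge1/p_c$, part (b) covers every
$p_c<p\le\frac{d+3}{d-1}$. This is the same range as in the flat theorem of \cite{GLS}.

\begin{thm}\label{thm-blow}
Assume {\rm(H1)} with $\rho>0$. Let $F_p(u)=|u|^p$, $1<p\le p_c$, $u_0,u_1\ge0$ and
$u_1\not\equiv0$. Let $u\in L^p_{loc}([0,T_\de)\times\R^d)$ be a weak solution of
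\eqref{slw} supported in the domain of influence of the data. Then, for $0<\de\le1$,
\[T_\de\le C\de^{\frac{2p(p-1)}{(d-1)p^2-(d+1)p-2}}\quad(p<p_c),\qquad
T_\de\le\exp(C\de^{-p(p-1)})\quad(p=p_c).\]
\end{thm}

Together these show that the critical exponent is $p_c(d)$ whenever $d\in\{3,4\}$ or
$\rho\ge1/p_c(d)$. In particular this is so for all $d\ge3$ when $\rho\ge1$.

We close with some remarks on the hypotheses. One would like Theorem \ref{thm-strauss} for
all $\rho>0$ in all dimensions, and we fall short of that. The case $d\ge5$,
$0<\rho<1/p_c$, $p_c<p\le1+\frac4{d-1+2\rho}$ remains open. Condition \eqref{Fp} involves
one more derivative than the radial theorem of \cite{SW}. Finally, the data in Theorem
\ref{thm-ag} are measured with the rotations of the coordinates \eqref{nf}. This makes no
difference for data of the form $\de(u_0,u_1)$. If $\rho>1$ the proof also works in the
original coordinates, and it then gives \cite[Theorem 1.1]{SW}.

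\section{The Normal Form and Higher Order KSS Estimates}

We include a short proof of the normal form, since we need global symbol bounds for the
change of variables.

\begin{lem}\label{normal}
Assume {\rm(H1)} with $0<\rho<1$. There is a diffeomorphism $\Phi$ of $\R^d$ with
$\Phi-{\rm id}\in\cS^{1-\rho}$ such that $\Phi^*\g$ satisfies {\rm(H1)} and \eqref{nf}.
\end{lem}

\begin{proof}
Let $R$ be large; no constant below depends on $R$. For $\vartheta\in S^{d-1}$ and
$r\ge R$, solve the geodesic equations
\[\dot x=\g^{-1}(x)\xi,\qquad\dot\xi=-\tfrac12\nabla g^{ij}(x)\xi_i\xi_j,\]
with $x(R)=R\vartheta$ and $\xi(R)$ the outward unit conormal to the sphere $|x|=R$. A
continuity argument gives $|\xi-\vartheta|+|x/r-\vartheta|\les R^{-\rho}$.

Differentiate the equations in $\vartheta$, and suppose that the lower order derivatives
of $\xi$ and $x/r$ are bounded. Then $A=1+|\pa_\vartheta^\al\xi|+|\pa_\vartheta^\al x|/r$
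satisfies
\[|\pa^\al_\vartheta\dot\xi|\les r^{-1-\rho}A,\qquad
|\pa^\al_\vartheta\dot x|\les|\pa^\al_\vartheta\xi|+r^{-\rho}A.\]
Hence $A\les1$, by induction on $|\al|$. Therefore
$\omega(\vartheta)=\lim_{r\to\infty}\xi\in S^{d-1}$ exists, and
\[\pa^\al_\vartheta(\xi-\omega)=O(r^{-\rho}),\qquad
\pa^\al_\vartheta(\omega-\vartheta)=O(R^{-\rho}).\]
In particular $\vartheta\mapsto\omega$ is a diffeomorphism of the sphere.

Integrating $\dot x=\omega+O(r^{-\rho})$ gives
$\pa^\al_\vartheta(x-r\omega)=O(r^{1-\rho})$. By the equations, each $r$ derivative gains
a factor $r^{-1}$. So the map $\Psi(r\omega)=x(r,\vartheta(\omega))$ differs from the
identity by a symbol of order $1-\rho$ on $r\ge R$. By the Gauss lemma, $\Psi^*\g$ has the
form \eqref{nf}. Put $\Phi={\rm id}+\chi(r/R)(\Psi-{\rm id})$, where $\chi=0$ on $[0,1]$
and $\chi=1$ on $[2,\infty)$. Then $|D\Phi-I|\les R^{-\rho}$, so $\Phi$ is a
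diffeomorphism.
\end{proof}

From now on we work in these coordinates. Let $b=(\det\g)^{1/4}$, so that
$b-1\in\cS^{-\rho}$ and $dV=b^2dx$. For $r\ge R_0$,
\begin{equation}\label{lap}
\Delta_\g=\pa_r^2+\Big(\frac{d-1}r+\frac{2\pa_rb}b\Big)\pa_r+r^{-2}\Delta_{\mathfrak h(r)} .
\end{equation}
The fields $\Omega$ span the tangent spaces of the sphere. Hence
$\Delta_{\mathfrak h(r)}-\Delta_{S^{d-1}}=\sum_{1\le|\al|\le2}c_\al\Omega^\al$ with
$c_\al\in\cS^{-\rho}$. Writing one factor $\Omega$ in terms of $\nabla$, we get on all of
$\R^d$
\begin{equation}\label{struct}
\Delta_\g-\Delta=\sum_{|\be|\le1}c_\be\cdot\nabla Y^\be,\qquad c_\be\in\cS^{-1-\rho}.
\end{equation}
(If $\rho>1$, this holds in the original coordinates with $\rho-1$ in place of $\rho$.)
Conjugation by $b$ removes the first order radial term:
\begin{equation}\label{conj}
b\Delta_\g v-\Delta(bv)=\sum_{|\al|\le2}c_\al\Omega^\al v\quad\text{for }r\ge R_0,\qquad
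c_\al\in\cS^{-2-\rho}.
\end{equation}
Since $|\nabla r|_\g=1$ for $r\ge R_0$, a wave that starts in $\{r\le R_1\}$, with
$R_1\ge R_0$, stays in $\{r\le R_1+|t|\}$.

\begin{proof}[Proof of Theorem \ref{thm-kss}]
For $k=0$ and $F_1=0$, the bound for the two space-time norms in $LE_T$ is
\cite[Theorem 1.2]{SW}. The energy identity then bounds the first norm, and Duhamel's
formula allows $F_1\ne0$.

Let $k\ge1$ and $F=F_1+F_2$. The fields $Y$ map $\cS^m$ to itself, and $[Y,\nabla]$ is a
combination of derivatives. So \eqref{struct} gives
\[\Box_\g Z^\al u=Z^\al F+\sum_{|\be|\le|\al|}c_{\al\be}\cdot\nabla Z^\be u,\qquad
c_{\al\be}\in\cS^{-1-\rho}.\]
Apply the case $k=0$, with the sum included in $F_2$. The region $r\ge R$ contributes at
most $CR^{2\ep-\rho}\sum_{|\be|\le k}\|Z^\be u\|_{LE_T}$, which is absorbed for large $R$.

The region $r\le R$ contributes
$C_R\sum_{|\al|\le k+1}\|\pa^\al u\|_{L^2([0,T]\times B_R)}$. By interior regularity for
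$\Delta_\g u=\pt^2u-F$, this is bounded by
\[\sum_{j\le k}\|\pt^ju\|_{LE_T}+\sum_{|\al|\le k-1}\|\pa^\al F\|_{L^2([0,T]\times B_{2R})}.\]
The first sum is controlled by the case $k=0$, since $\pt$ commutes with $\Box_\g$. For the
second, we use $W^{1,1}(0,T)\subset L^2\cap L^\infty(0,T)$, uniformly in $T\ge1$.
\end{proof}

We shall also need the scaling field $L=t\pt+x\cdot\nabla$. Put $\Gamma=\{Z,L\}$.

\begin{coro}\label{coL}
Fix $t_0\ge4$ and $R$. Let $F$ be smooth and supported in $\{r\le R+|t-t_0|\}$, and let
$\Box_\g u=F$ with zero data at $t=t_0$. Then for $t_0-3\le t\le T$ and $T\ge t_0+1$,
\[\sum_{|\al|\le k}\|(\Gamma^\al u)'(t)\|_{L^2}\le
C_k\sum_{|\al|\le k}\|\Gamma^\al F\|_{L^1([t_0-3,T];L^2)} .\]
\end{coro}

\begin{proof}
We have $\Box L=(L+2)\Box$, and commuting with $L$ preserves the form \eqref{struct}. So
\[\Box_\g L^ju=(L+2)^jF+\sum_{l<j,\ |\be|\le1}c_{jl\be}\cdot\nabla Y^\be L^lu,\qquad
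c_{jl\be}\in\cS^{-1-\rho}.\]
Apply Theorem \ref{thm-kss} of order $k-j$ to $L^ju$, forward and backward from $t_0$, with
the sum as $F_2$. Induction on $j$ bounds $Z^\al L^ju$ for $|\al|+j\le k$, and these span
the $\Gamma^\al u$. The data terms are bounded by
$\sum_{|\al|\le k-1}\|\pa^\al F(t_0)\|_{L^2}$, and so by the right side.
\end{proof}

\section{Almost Global Existence}

Here we prove the existence part of Theorem \ref{thm-ag} by the iteration of \cite{KSS}.
Optimality is proved at the end of Section \ref{sec-blow}. Let $\widetilde Q$ be the
bilinear form of $Q$. By \cite[Lemma 4.2]{SW},
\begin{equation}\label{bil}
\sum_{|\al|\le4}\|Z^\al\widetilde Q(u',v')\|_{L^2}\les
\sum_{|\al|\le4}\|\<x\>^{-\frac12}Z^\al u'\|_{L^2}
\sum_{|\al|\le4}\|\<x\>^{-\frac12}Z^\al v'\|_{L^2}.
\end{equation}
That lemma is stated for constant coefficients. It holds for coefficients in $\cS^0$ too,
since their $Z$ derivatives are bounded.

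Let $u^{(-1)}=0$, and let $u^{(n)}$ solve $\Box_\g u^{(n)}=Q((u^{(n-1)})')$ with the given
data. Put
\[M_n=\sum_{|\al|\le4}\|Z^\al u^{(n)}\|_{LE_T},\qquad
A_n=\sum_{|\al|\le4}\|Z^\al(u^{(n)}-u^{(n-1)})\|_{LE_T}.\]
For a solution of $\Box_\g u=F$, the equation bounds the data terms of Theorem
\ref{thm-kss} by the size of the data plus $\sum_{|\al|\le3}\|Z^\al F(0)\|_{L^2}$. This sum
is $\les\sum_{|\al|\le4}\|Z^\al F\|_{L^1_TL^2_x}$. So Theorem \ref{thm-kss} and \eqref{bil}
give
\[M_n\le C_0\de+C\ln(2+T)M_{n-1}^2,\qquad A_{n+1}\le C\ln(2+T)(M_n+M_{n-1})A_n .\]
If $T=\exp(c/\de)$ with $c$ small, it follows that $M_n\le2C_0\de$ and
$A_{n+1}\le A_n/2$. The limit $u$ is a solution and $u'$ is bounded. It is therefore smooth
and unique, by the local theory.

\section{The Strauss Conjecture in Dimensions Three and Four}

We prove Theorem \ref{thm-strauss}(a) along the lines of \cite{HMSSZ,SW,WY}. We use the
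trace lemma (see \cite{FW}):
\begin{equation}\label{trace}
\sup_{r>0}r^{\frac d2-s}\|f(r\,\cdot)\|_{L^2(S^{d-1})}\les\|f\|_{\dot H^s},\qquad
\tfrac12<s<\tfrac d2 .
\end{equation}
By Hardy's inequality, duality and interpolation, functions in $\cS^0$ are multipliers on
$\dot H^s$ for $|s|\le1$. In the same range,
$\|(-\Delta_\g)^{s/2}f\|_{L^2}\approx\|f\|_{\dot H^s}$.

For $k=0$ or $2$, let $\|f\|_{\cH^s}=\sum_{|\al|\le k}\|Y^\al f\|_{\dot H^s}$. The Fourier
transform and spherical harmonics show that this norm is equivalent to
$\|(1-\Delta-\Delta_{S^{d-1}})^{k/2}f\|_{\dot H^s}$. So the $\cH^s$ form a complex
interpolation scale.

\begin{lem}\label{levels}
If $\Box_\g u=0$, $0\le s\le1$ and $\ep>0$, then
\[\|u\|_{L^\infty_t\cH^s}+\|\pt u\|_{L^\infty_t\cH^{s-1}}
+\sum_{|\al|\le k}\|\<x\>^{-\frac12-s-\ep}Y^\al u\|_{L^2_{t,x}}
\les\|u(0)\|_{\cH^s}+\|\pt u(0)\|_{\cH^{s-1}}.\]
\end{lem}

\begin{proof}
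The case $s=1$ follows from Theorem \ref{thm-kss} and density.

For $s=0$, note that $b^2\Delta_\g=\pa_ia^{ij}\pa_j$ with $a^{ij}\in\cS^0$ is an
isomorphism $\dot H^1\to\dot H^{-1}$. Its commutators with $Y$ are again divergence form
operators with coefficients in $\cS^0$. By induction on the number of vector fields,
$\Delta_\g$ is an isomorphism $\cH^1\to\cH^{-1}$. Now $u=\pt v$, where $\Box_\g v=0$ with
data $(\Delta_\g^{-1}\pt u(0),u(0))$, and $\pt u=\Delta_\g v$. So the case $s=1$ for $v$
gives the case $s=0$ for $u$. Interpolation gives the rest.
\end{proof}

Let $d\in\{3,4\}$ and $p>p_c$. Then $p>2$ and $s_c=\frac d2-\frac2{p-1}>\frac12-\frac1p$.
Fix $s$ and $\ep>0$ with
\[\tfrac12-\tfrac1p<s<\min(s_c,\tfrac12),\qquad p\ep\le(p-1)(s_c-s).\]
Then $\kappa=\frac d2-\frac{d+1}p-s-\ep$ satisfies $p\kappa\ge1-\frac d2-s$. With
$m=\frac{2d}{d+2-2s}<2$ and the radial measure $r^{d-1}dr$, set
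\begin{align*}
\|f\|_{A}&=\|f\|_{L^2(r\le2)}+\|r^\kappa f\|_{L^p_rL^2_\omega(r\ge1)},\\
\|f\|_{B}&=\|f\|_{L^m(r\le1)}+\|r^{1-\frac d2-s}f\|_{L^1_rL^2_\omega(r\ge1)}.
\end{align*}

\begin{prop}\label{wse}
If $\Box_\g u=F$ and $k\in\{0,2\}$, then
\[\sum_{|\al|\le k}\|Y^\al u\|_{L^p_tA}\les\|u(0)\|_{\cH^s}+\|\pt u(0)\|_{\cH^{s-1}}
+\sum_{|\al|\le k}\|Y^\al F\|_{L^1_tB}.\]
\end{prop}

\begin{proof}
First let $F=0$. Write $s=\frac2ps_0+(1-\frac2p)s_1$ with $s_0\in[0,1]$ and
$s_1\in(\frac12,1]$. Lemma \ref{levels} at level $s_0$ gives a weighted $L^2_{t,x}$ bound.
At level $s_1$, together with \eqref{trace}, it gives a weighted
$L^\infty_{t,r}L^2_\omega$ bound. Interpolation gives the part of $A$ in $r\ge1$. The part
in $r\le2$ follows from the $L^2_t$ and $L^\infty_t$ bounds at level $s$.

By Sobolev embedding and the dual of \eqref{trace}, $B\subset\dot H^{s-1}$. So Duhamel's
formula gives the general case.
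\end{proof}

For $d\le4$ we have $H^2\subset L^\infty$ and $H^1\subset L^4$ on $S^{d-1}$. On a ball of
$\R^d$ we have $H^1\subset L^4$, and $H^2\subset L^l$ for all $l<\infty$. By \eqref{Fp},
\[\sum_{|\al|\le2}|Y^\al F_p(u)|\les|u|^{p-1}\sum_{|\al|\le2}|Y^\al u|+|u|^{p-2}|Yu|^2.\]
Put $|\!|\!|u|\!|\!|=\sum_{|\al|\le2}\|Y^\al u\|_{L^p_tA}$. Since
$p\kappa\ge1-\frac d2-s$ and $m<2$, H\"older's inequality gives
\begin{gather*}
\sum_{|\al|\le2}\|Y^\al F_p(u)\|_{L^1_tB}\les|\!|\!|u|\!|\!|^p,\\
\|F_p(u)-F_p(v)\|_{L^1_tB}\les(|\!|\!|u|\!|\!|+|\!|\!|v|\!|\!|)^{p-1}\|u-v\|_{L^p_tA}.
\end{gather*}
By Proposition \ref{wse}, for small $\de$ the Picard map preserves a ball
$|\!|\!|u|\!|\!|\le C\de$. It is a contraction on this ball in the norm of $L^p_tA$. This
proves part (a).

\section{Weighted Strichartz Estimates in Higher Dimensions}\label{sec-high}

Let $d\ge5$, $q_0=\frac{2(d+1)}{d-1}$ and $U(t)=e^{it\sqrt{-\Delta_\g}}$. By
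\cite[Theorem 1.4]{SW},
\begin{equation}\label{str}
\|U(t)f\|_{L^{q_0}(\R^{1+d})}\les\|f\|_{\dot H^{1/2}} .
\end{equation}
By duality and the Christ--Kiselev lemma \cite{CK}, the Duhamel operator maps $L^{q_0'}$
to $L^{q_0}$. For $p=\frac{d+3}{d-1}=q_0/q_0'$, a contraction in $L^{q_0}$ then proves
Theorem \ref{thm-strauss}(b). So we assume from now on that
$p_c<p<\frac{d+3}{d-1}$. In particular $p<2$.

\subsection*{Exponents}
Put
\[q=p+1,\qquad a=\tfrac12-\tfrac1q,\qquad\theta=(d+1)a\in(0,1),\qquad\nu=\tfrac{1-\theta}2.\]
Then $\frac1q=\frac{1-\theta}2+\frac\theta{q_0}$ and $da-\frac12=\frac1q-2\nu$. Let
$\ga_*=\frac{2\nu}{p-1}$. A computation shows that $p\ga_*<\frac1q$ is equivalent to
$p>p_c$, and that $2p\ga_*-2\nu=\frac2{p-1}-\frac{d-1}2$. By \eqref{thr} we can fix
$\ga>\ga_*$ with
\begin{equation}\label{gam}
p\ga<1/q,\qquad2p\ga-2\nu<\rho .
\end{equation}
Define $\eta>0$ by $(p-1)\ga=2\nu+2\eta$. Since $1<p<2$ and $1/q'>1/2$, we can also fix $s$
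with
\begin{equation}\label{sch}
\max(p,3/2)<s<\min(2,p+1/q').
\end{equation}

\subsection*{Spaces}
Let the data be supported in $\{r\le R_1\}$, with $R_1\ge R_0$. We translate time so that
they are posed at $t=t_0$, where $t_0\gg R_1$ depends only on $\g$, $p$ and $R_1$. Let
\[\cC_j=\{t\ge t_0-2-j,\ r\le R_1+j+|t-t_0|\},\qquad j=0,1.\]
On $\cC_1$ we have $t-r>1$, and the weight $w=\<t\>\<t-r\>$ is comparable to $t^2-r^2$.

Fix a smooth $\chi_0(t)$ that is $0$ for $t\le t_0-2$ and $1$ for $t\ge t_0-1$. Given $F$,
let $\tilde u$ solve $\Box_\g\tilde u=F$ with zero data at $t_0$, and put
$\cG F=\chi_0\tilde u$. If $F$ is supported in $\cC_j$, so is $\cG F$. With norms taken over
$\R^{1+d}$, set
\[\|u\|_W=\|w^\ga u\|_{L^q},\qquad\|u\|_X=\|w^{-\nu-\eta}u\|_{L^q},\qquad
\|F\|_N=\|w^{\nu+\eta}F\|_{L^{q'}}.\]
By H\"older's inequality,
\begin{equation}\label{hold}
\||u|^{p-1}v\|_N\le\|u\|_W^{p-1}\|v\|_X .
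\end{equation}

Let $\Gamma_1,\dots,\Gamma_n$ be the fields in $\Gamma$. Let $\tau^i_h$ denote composition
with the time $h$ flow of $\Gamma_i$. We drop the index $i$ when it is arbitrary. For
$|h|\le1$, these flows change $w$ and Lebesgue measure by bounded factors. Put
$D_h=\tau_h+\tau_{-h}-2$ and
\[\|u\|_{X^s}=\|u\|_X+\sum_i\sup_{0<h\le1}h^{-s}\|D^i_hu\|_X ,\]
and define $N^s$ in the same way. We have the identities
\[(\tau_{2h}-1)-2(\tau_h-1)=(\tau_h-1)^2,\qquad
(\tau_{2h}-1)^2-4(\tau_h-1)^2=(\tau_h+3)(\tau_h-1)^3 .\]
Summing them over dyadic $h$ gives two facts for $1<s<2$. First,
$\|(\tau_h-1)u\|_X\les|h|\,\|u\|_{X^s}$. Second, $D_h$ may be replaced by $(\tau_h-1)^3$ in
the definition of the norm. The same holds for $N^s$. In particular
$N^s\subset W^{1,q'}(\R^{1+d})\subset L^2$.

The rest of this section proves the following estimates.

\begin{prop}\label{main}
There is $s'\in(s,2)$ such that, for $F$ supported in $\cC_0$,
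\begin{align}
\label{m1}\|\cG F\|_X&\les\|F\|_N,\\
\label{m2}\|\cG F\|_{X^{s'}}&\les\|F\|_{N^s},\\
\label{m3}\|\cG F\|_W&\les\|w^{p\ga}F\|_{L^{q'}}+\|F\|_{N^s}.
\end{align}
\end{prop}

Below, $T\ge t_0+1$, and $M\ge1$ is dyadic. We write $A\lea B$ if
$A\le C_\ep(MT)^\ep B$ for every $\ep>0$, with $M=1$ when it does not occur. We use three
seminorms:
\begin{gather*}
\|v\|_{1,T}=\|w^{-\nu}v\|_{L^q(t\le T)},\qquad
\|v\|_{2,T}=\sup_{t\le T}\|v(t)\|_{\dot H^{1/2}},\\
\|v\|_{3,T}=\big\|(\<t-r\>/\<t\>)^{1/2}|v'|+\<t\>^{-1}|\Omega v|\big\|_{L^2(t\le T)} .
\end{gather*}
Each satisfies $\|\tau_hv\|_{i,T}\les\|v\|_{i,3T}$ for $|h|\le1$.

\begin{lem}\label{zero}
There is $\sigma\in(0,1)$ such that, for $F$ supported in $\cC_1$ and $0<h\le1$,
\begin{gather}
\label{z1}\|\cG F\|_{1,T}+\sup_{t\ge t_0-3}\big(\|\tilde u(t)\|_{\dot H^{1/2}}
+\|\pt\tilde u(t)\|_{\dot H^{-1/2}}\big)\lea\|F\|_N,\\
\label{z2}\|(\tau_h-1)\cG F\|_{1,T}\les h^\sigma T^{\eta/2}\|F\|_N .
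\end{gather}
\end{lem}

\begin{proof}
For $\frac12<s_1\le1$ and $t\ge1$, \eqref{trace} gives
\[\|\<t-r\>^{-s_1}f\|_{L^2(r\le t)}\les t^{s_1-1/2}\|f\|_{\dot H^{s_1}}.\]
Interpolate this with the trivial $L^2$ bound, taking $s_1$ close to $1/2$. We get
$\|\<t-r\>^{-1/2}f\|_{L^2(r\le t)}\les t^\ep\|f\|_{\dot H^{1/2}}$ for all $\ep>0$. Hence
\[\|w^{-1/2}U(t)f\|_{L^2(\cC_1\cap\{t\le T\})}\lea\|f\|_{\dot H^{1/2}}.\]
By \eqref{str} and H\"older's inequality,
$\|t^{-\ep}w^{-\nu}U(t)f\|_{L^q(\cC_1)}\les\|f\|_{\dot H^{1/2}}$ for all $\ep>0$. Since
$q'<2<q$, duality and the Christ--Kiselev lemma give \eqref{z1}.

For \eqref{z2}, consider the map $F\mapsto(\tau_h-1)\cG F$, restricted to $t\le T$. It is
bounded from $L^{q_0'}$ to $L^{q_0}$. On $L^2$ its norm is $O(hT^C)$, by the energy
inequality, since the coefficients of $\Gamma$ are $O(T)$ on the support. By the
Riesz--Thorin theorem, the left side of \eqref{z2} is $\les(hT^C)^{1-\theta}\|F\|_N$. By
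\eqref{z1} it is also $\lea\|F\|_N$. A geometric mean of the two bounds, with small weight
on the first, gives \eqref{z2}.
\end{proof}

Summing \eqref{z1} over dyadic $T$ proves \eqref{m1}, because $w\ge t$.

\subsection*{Decomposition of the forcing term}
Let $\|F\|_{N^s}=1$, with $F$ supported in $\cC_0$. Fix an even function
$\phi\in C_0^\infty(\R)$ with integral $1$ and small support, and put
\[J_M=J^1_M\cdots J^n_M,\qquad J^i_M=\int\phi(h)\tau^i_{h/M}\,dh.\]
Let $F_1=J_1F$ and $F_M=(J_M-J_{M/2})F$ for $M\ge2$. These functions are smooth and
supported in $\cC_1$. Let $v_M=\cG F_M$. Since
$J_M^i-1=\frac12\int\phi(h)D^i_{h/M}\,dh$, we have
\begin{equation}\label{FM}
\|F_M\|_N\les M^{-s}.
\end{equation}

The fields $\Gamma_i$ form a basis of a Lie algebra. Near the identity,
$(h_1,\dots,h_n)\mapsto\tau^1_{h_1}\cdots\tau^n_{h_n}$ is a chart for its group. So when
$\Gamma_i$ is applied to $J_MF$, it acts as a smooth vector field in $(h_1,\dots,h_n)$, and
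integration by parts gives $\|\Gamma^\al F_M\|_N\les M^{|\al|}$. Since
$W^{1,q'}\subset L^2$, we get $\|\Gamma^\al F_M\|_{L^2}\les M^{|\al|+1}$.

Now apply Corollary \ref{coL}. On functions supported in $\cC_1$, the energy controls all
three seminorms up to a fixed power of $T$. Therefore
\begin{equation}\label{crude}
\|\Gamma^\al v_M\|_{i,T}\le C_\al M^{|\al|+1}T^{C_0},\qquad i=1,2,3,
\end{equation}
where $C_0$ \emph{does not depend on} $\al$.

This allows us to differentiate sharp bounds almost without loss. Let $\Gamma$ denote any
one of the fields. For $\Lambda\ge1$ and $j<k$, Taylor's formula along its flow gives
\[\|\Gamma^jv\|_{i,T}\les\Lambda^j\|v\|_{i,3T}+\Lambda^{j-k}\|\Gamma^kv\|_{i,3T}.\]
Take $\Lambda=M(MT)^\ep$, take $k$ large depending on $\ep$, and use \eqref{crude}. For
$j=1,2$ we obtain
\begin{align}
\label{LK1}\|\Gamma^jv_M\|_{i,T}&\lea M^j\big(\|v_M\|_{i,3T}+M^{-s}\big),\\
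\label{LK2}\|\Gamma^j(\tau_h-1)v_M\|_{1,T}&\lea M^j\big(\|(\tau_h-1)v_M\|_{1,3T}+hM^{-s}\big).
\end{align}

\begin{proof}[Proof of \eqref{m2}]
By \eqref{z2}, \eqref{FM} and \eqref{LK2} with $j=2$,
\[\|(\tau_h-1)^3v_M\|_{1,T}\lea h^\sigma T^{\eta/2}M^{-s}\min(1,h^2M^2).\]
Sum over $M$. Then multiply by $T^{-\eta}$ and sum over dyadic $T$. This gives
$\|(\tau_h-1)^3\cG F\|_X\les h^{s+\sigma/2}$. So \eqref{m2} holds for any $s'\in(s,2)$ with
$s'\le s+\sigma/2$.
\end{proof}

The next lemma converts half a derivative along $L$ into a weighted energy bound.

\begin{lem}\label{half}
$\|v_M\|_{3,T}\lea M^{1/2-s}$.
\end{lem}

\begin{proof}
Let $v=v_M$. On $\cC_1$,
\begin{align*}
\pt v\,Lv-\tfrac t2\big((\pt v)^2-|\nabla v|_\g^2\big)
&=\tfrac t2\big((\pt v)^2+|\nabla v|_\g^2\big)+\pt v\,x\cdot\nabla v\\
&\gtrsim(t-r)|v'|^2+t^{-1}|\Omega v|^2 .
\end{align*}
The inequality follows from \eqref{nf} when $r\ge R_0$, and from $t\gg R_0$ otherwise.

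Let $\psi(t)\ge0$ equal $1$ for $t\le T$ and $0$ for $t\ge2T$, with $\psi'=O(1/T)$.
Multiply by $\psi/t$ and integrate against $dV\,dt$. Since
\[\iint\psi\big((\pt v)^2-|\nabla v|^2_\g\big)=-\iint\psi v\,\Box_\g v-\iint\psi'v\,\pt v ,\]
we obtain
\[\|v\|_{3,T}^2\les\ln T\,\sup_{t\le2T}\|\pt v\|_{\dot H^{-1/2}}
\big(\|Lv\|_{2,2T}+\|v\|_{2,2T}\big)+\Big|\iint\psi v\,\Box_\g v\Big| .\]
Here $\Box_\g v=\chi_0F_M+[\pt^2,\chi_0]\tilde u$, and the terms containing derivatives of
$\chi_0$ are supported in a fixed compact set. By \eqref{z1} and \eqref{FM}, the last
integral is $\lea M^{-2s}$, and $\|\pt v\|_{\dot H^{-1/2}}+\|v\|_{2,T}\lea M^{-s}$. By
\eqref{LK1}, $\|Lv\|_{2,T}\lea M^{1-s}$. The lemma follows.
\end{proof}

By \eqref{LK1} and Lemma \ref{half}, $\|\Gamma v_M\|_{3,T}\lea M^{3/2-s}$. This is
summable in $M$ because $s>3/2$. Let $v=\cG J_{M_0}F=\sum_{M\le M_0}v_M$ be any partial
sum, and put
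\[e=\frac{|v|}t+\sum_{|\al|\le1}\Big(\Big(\frac{t-r}t\Big)^{1/2}|(\Gamma^\al v)'|
+\frac{|\Omega\Gamma^\al v|}t\Big).\]
For the first term we use $\|v(t)\|_{L^2(r\le t)}\les t^{1/2}\|v(t)\|_{\dot H^{1/2}}$. We
conclude that, uniformly in $M_0$,
\begin{equation}\label{ebd}
\|e\|_{L^2(t\le T)}\le C_\ep T^\ep\quad\text{for all }\ep>0 .
\end{equation}

\subsection*{Comparison with the flat equation}
We need one flat estimate and one elliptic estimate.

\begin{lem}\label{flat}
If $v$ is supported in $\cC_1$, then $\|v\|_W\les\|w^{p\ga}\Box v\|_{L^{q'}}$.
\end{lem}

\begin{proof}
Theorem 1.2 of \cite{GLS} states the following. If $2\le q\le q_0$, if $v$ has zero data at
$t=0$, and if $\Box v=0$ for $t-r\le1$, then
\[\|(t^2-r^2)^{\ga_1}v\|_{L^q}\les\|(t^2-r^2)^{\ga_2}\Box v\|_{L^{q'}}
\quad\text{whenever }\ga_1<da-\tfrac12,\ \ga_2>\tfrac1q .\]
Since $da-\frac12=\frac1q-2\nu$ and $(p-1)\ga>2\nu$, we may choose
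$\ga_2-\ga_1<(p-1)\ga$. By finite propagation speed, both norms may be restricted to
$\{t^2-r^2\le K\}$. As $\ga_2>p\ga$, this gives
\[\|w^\ga v\|_{L^q(K/2\le t^2-r^2\le K)}\les
K^{\ga_2-\ga_1-(p-1)\ga}\|w^{p\ga}\Box v\|_{L^{q'}} .\]
Sum over dyadic $K\ge1$.
\end{proof}

\begin{lem}\label{ell}
For $f\in C_0^\infty(\R^d)$,
\[\sum_{|\al|\le2}\|\<x\>^{|\al|-2-\rho}\pa^\al f\|_{L^{q'}}\les
\|\<x\>^{-\rho}\Delta_\g f\|_{L^{q'}} .\]
\end{lem}

\begin{proof}
The Green function of a uniformly elliptic operator in divergence form is
$O(|x-y|^{2-d})$ \cite{LSW}. We have $d/q'=dp/(p+1)>3>2+\rho$, because $d\ge5$ and
$p_c(5)>3/2$. So the kernel $\<x\>^{-2-\rho}|x-y|^{2-d}\<y\>^\rho$ is bounded on $L^{q'}$.
This follows from Schur's test with the function $\<x\>^{-A}$, where
$\frac{2+\rho}q<A<\min(\frac{d-2-\rho}{q'},\frac{d+\rho}q)$. This proves the case $\al=0$.
The other cases follow from interior $L^{q'}$ estimates on the unit ball and on rescaled
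dyadic annuli.
\end{proof}

\begin{proof}[Proof of \eqref{m3}]
By \eqref{m1} and Fatou's lemma, it is enough to bound the partial sums $v$ uniformly. We
write
\[\Box(bv)=b\,\Box_\g v+E,\qquad E=b\Delta_\g v-\Delta(bv).\]
We have $\Box_\g v=\chi_0J_{M_0}F+[\pt^2,\chi_0]\tilde u$. The commutator has compact
support. By the energy inequality and $N^s\subset L^2$, it is bounded in $L^2$. So
\begin{equation}\label{boxv}
\|w^{p\ga}\Box_\g v\|_{L^{q'}}\les\|w^{p\ga}F\|_{L^{q'}}+1 .
\end{equation}

Let $c>0$ be small, and take $t_0$ so large that $c(t_0-3)\ge R_0$. For $r\ge ct$,
\eqref{conj} gives $|E|\les t^{-1}\<x\>^{-\rho}e$.

For $r\le2ct$ we trade time derivatives for $L$, as in \cite{KS}. From
\[t\pt^2v=\pt Lv-\pt v-x\cdot\nabla\pt v,\qquad
t\pa_j\pt v=\pa_jLv-\pa_jv-x\cdot\nabla\pa_jv,\]
we get $|\pt^2v|\les t^{-1}e+c^2|\nabla^2v|$. Let $f=\chi(x/ct)v(t,x)$, where $\chi=1$ on
$B_1$ and $\chi$ is supported in $B_2$. Since $\Delta_\g v=\pt^2v-\Box_\g v$,
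\[|\Delta_\g f|\le C_c\big(t^{-1}e+|\Box_\g v|\big)1_{\{r\le2ct\}}+Cc^2|\nabla^2f|,\]
with $C$ independent of $c$. Apply Lemma \ref{ell}, and absorb the last term by taking $c$
small. By (H1), $|E|\les\sum_{|\al|\le2}\<x\>^{|\al|-2-\rho}|\pa_x^\al v|$. Hence, for each
$t$,
\[\|E\|_{L^{q'}(r\le ct)}\les\|t^{-1}\<x\>^{-\rho}e\|_{L^{q'}}
+\|\Box_\g v\|_{L^{q'}(r\le2ct)} .\]
We have $w\approx t^2$ for $r\le2ct$, and $w\les t^2$ on all of $\cC_1$. So the two regions
together give
\begin{equation}\label{Ebd}
\|w^{p\ga}E\|_{L^{q'}}\les\|w^{p\ga}\Box_\g v\|_{L^{q'}}
+\|t^{2p\ga-1}\<x\>^{-\rho}e\|_{L^{q'}} .
\end{equation}

Now $\frac1{q'}=\frac12+a$. By H\"older's inequality and \eqref{ebd}, the part of the last
norm with $t\approx T$ is
\[\lea T^{2p\ga-1}\|\<x\>^{-\rho}\|_{L^{1/a}(r\le t\approx T)}
\lea T^{2p\ga-1+a}+T^{2p\ga-2\nu-\rho}.\]
Both exponents are negative by \eqref{gam}; the first is less than $\frac2q-1+a=-a$. So the
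last term in \eqref{Ebd} is $O(1)$. Lemma \ref{flat} applied to $bv$, together with
\eqref{boxv} and \eqref{Ebd}, gives \eqref{m3}.
\end{proof}

\section{The Strauss Conjecture in Higher Dimensions}

It remains to bound $F_p(u)$ in $N^s$. That $|u|^p$ preserves more than one derivative in
Besov spaces goes back to \cite{BoMe,Os} for $p=1$; see \cite{Ka} for $p>1$. We need a
version whose low order factor is an $L^q$ norm rather than an $L^\infty$ norm, so we give
a proof. On the line, $D_h$ denotes the ordinary symmetric second difference.

\begin{lem}\label{comp}
Let $s$ satisfy \eqref{sch}, and let $s<s_1<2$. If $f\in B^{s_1}_{q,q}(\R)$ is real and
compactly supported, then for $h>0$
\[\|D_hF_p(f)\|_{L^{q'}}\les h^s\|f\|_{L^q}^{p-1}\|f\|_{B^{s_1}_{q,q}} .\]
\end{lem}

\begin{proof}
Since $s-1>1/q$, we have $f\in C^1$. Let
\[m(x)=\sup_y\frac{|f'(y)-f'(x)|}{|y-x|^{s-1}} .\]
Let $f_j$, $j\ge0$, be the Littlewood--Paley pieces of $f'$, and let
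$f_j^*(x)=\sup_y|f_j(y)|(1+2^j|y-x|)^{1-s}$. Then $m\les\sum_j2^{j(s-1)}f_j^*$. Peetre's
maximal inequality gives $\|f_j^*\|_{L^q}\les\|f_j\|_{L^q}$, again because $s-1>1/q$. Hence
$\|m\|_{L^q}\les\|f\|_{B^{s_1}_{q,q}}$.

Put $d_\pm=f(x\pm h)-f(x)=\pm hf'(x)+O(h^sm(x))$. By \eqref{Fp},
\[|D_hF_p(f)|\les|f|^{p-1}|d_++d_-|+\sum_\pm(|f|+|d_\pm|)^{p-2}d_\pm^2 .\]
If $h|f'|\le h^sm$, then $|d_\pm|\les h^sm$. Otherwise $|d_\pm|\les h|f'|$, and we use
$p<s<2$. Together the two cases give, almost everywhere,
\[h^{-s}|D_hF_p(f)|\les\big(|f(x)|+|f(x+h)|+|f(x-h)|\big)^{p-1}m
+|f|^{p-s}|f'|^s1_{\{f'\ne0\}} .\]
The first term is handled by H\"older's inequality.

For the second, let $|f'(x)|=A>0$. Let $I_x$ be the largest open interval centred at $x$ on
which $|f'-f'(x)|<A/2$, and let $\ell$ be its length. At one endpoint,
$|f'-f'(x)|=A/2$. So $m\gtrsim A\ell^{1-s}$ on all of $I_x$. On $I_x$, $f$ is monotone with
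slope comparable to $A$. Since $-1<(p-s)q'<0$ by \eqref{sch}, it follows that
\[\int_{I_x}|f|^{(p-s)q'}\les\ell(A\ell)^{(p-s)q'},\qquad
\int_{I_x}|f|^q\gtrsim\ell(A\ell)^q .\]
Therefore
\[\big\||f|^{p-s}|f'|^s\big\|_{L^{q'}(I_x)}\les\ell^{1/q'}(A\ell)^{p-1}A\ell^{1-s}
\les\|f\|_{L^q(I_x)}^{p-1}\|m\|_{L^q(I_x)} .\]
Any compact subset of $\{f'\ne0\}$ is covered by finitely many intervals $I_x$, with no
point in more than two of them. Summing over these with H\"older's inequality proves the
lemma.
\end{proof}

\begin{coro}\label{nonl}
$\|F_p(u)\|_{N^s}\les\|u\|_W^{p-1}\|u\|_{X^{s'}}$.
\end{coro}

\begin{proof}
The $N$ norm is bounded by \eqref{hold}. Let $\varphi_y$ be the flow of one of the
$\Gamma_i$. Fix $s_1\in(s,s')$, and fix $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-2,2]$.
For $z\in\R^{1+d}$, put $f_z(y)=\chi(y)u(\varphi_yz)$. For bounded $y$, the flow changes
weights and measure by bounded factors. So, for $0<h\le1$, Lemma \ref{comp} and H\"older's
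inequality in $z$ give
\begin{align*}
\|D_hF_p(u)\|_N&\les\Big\|w(z)^{\nu+\eta}\|D_hF_p(f_z)\|_{L^{q'}(-1,1)}\Big\|_{L^{q'}_z}\\
&\les h^s\Big\|w^\ga\|f_z\|_{L^q}\Big\|_{L^q_z}^{p-1}
\Big\|w^{-\nu-\eta}\|f_z\|_{B^{s_1}_{q,q}}\Big\|_{L^q_z}.
\end{align*}
The first norm on the right is $\les\|u\|_W$. For the second we use
\[\|f\|^q_{B^{s_1}_{q,q}}\approx\|f\|_{L^q}^q+\int_0^1\|D_kf\|_{L^q}^q\,k^{-s_1q-1}dk.\]
By Fubini's theorem and the Leibniz rule for differences,
\[\big\|w^{-\nu-\eta}\|D_kf_z\|_{L^q}\big\|_{L^q_z}\les
\|D_ku\|_X+k\|(\tau_k-1)u\|_X+k^2\|u\|_X\les k^{s'}\|u\|_{X^{s'}}.\]
Since $s'>s_1$, the second norm is $\les\|u\|_{X^{s'}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strauss}(b)]
Let $u^0$ be the linear solution with data $\de(u_0,u_1)$ at $t_0$. Let
$\chi_1\in C_0^\infty((t_0-1,t_0+1))$ equal $1$ near $t_0$. Then $\chi_1u^0$ and
$F_0=\Box_\g(\chi_1u^0)$ are $\de$ times fixed $C_0^\infty$ functions supported in
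$\cC_0$. Any fixed point of
\[\mathcal Tu=\chi_1u^0+\cG\big(F_p(u)-F_0\big)\]
solves the Cauchy problem for $t\ge t_0$.

Let $\mathcal B$ be the set of real $u$ supported in $\cC_0$ with
$\|u\|_W+\|u\|_{X^{s'}}\le C_1\de$. By Fatou's lemma, $\mathcal B$ is closed in $X$. We have
$\|w^{p\ga}F_p(u)\|_{L^{q'}}\les\|u\|_W^p$. So for $u,v\in\mathcal B$, Proposition
\ref{main}, Corollary \ref{nonl} and \eqref{hold} give
\begin{gather*}
\|\mathcal Tu\|_W+\|\mathcal Tu\|_{X^{s'}}\le C\de+C(C_1\de)^p,\\
\|\mathcal Tu-\mathcal Tv\|_X\le C(C_1\de)^{p-1}\|u-v\|_X .
\end{gather*}
For $C_1=2C$ and small $\de$, $\mathcal T$ is a contraction of $\mathcal B$. Its fixed
point is a global solution. It has finite energy at all times, since
$F_p(u)\in N^s\subset L^2$.
\end{proof}

\section{Blow-up}\label{sec-blow}

We use positive eigenfunctions as test functions, as in \cite{YZ,WaYo,LW}. In the normal
form they can be constructed from radial barriers, so exponential decay of the metric is
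not needed. Hypothesis (H2) is not used in this section.

\begin{lem}\label{eig}
For $0<\la\le1$ there is a solution of $\Delta_\g\phi_\la=\la^2\phi_\la$ with
$\phi_\la\approx\<\la r\>^{-\frac{d-1}2}e^{\la r}$, uniformly in $\la$.
\end{lem}

\begin{proof}
In \eqref{lap} we have $|2\pa_rb/b|\le Kr^{-1-\rho}$. Increase $R_0$ so that
$KR_0^{-\rho}\le1/2$, and let $e_\pm=\pm Kr^{-1-\rho}$. On $r\ge R_0$, solve
\[f_\pm''+\Big(\frac{d-1}r+e_\pm\Big)f_\pm'=\la^2f_\pm,\]
with $(f_+,f_+')=(1,0)$ and $(f_-,f_-')=(0,1)$ at $R_0$. Extend $f_\pm$ as constants to
$r\le R_0$. Both functions are nondecreasing. So $f_+$ is a weak supersolution and $f_-$ is
a weak subsolution of $\Delta_\g\phi=\la^2\phi$.

Let $\Psi(r)=\int_{S^{d-1}}e^{r\omega_1}d\omega\approx\<r\>^{-\frac{d-1}2}e^r$. Since
$\Psi$ is log-convex, $y_0=\pa_r\ln\Psi(\la r)$ is positive and increasing. With
$y=f_\pm'/f_\pm\ge0$, the difference $z=y-y_0$ solves
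\[z'+\Big(y+y_0+\frac{d-1}r+e_\pm\Big)z=-e_\pm y_0 .\]
The bracket is at least $y_0+\frac3{2r}$. At $R_2=R_0+1$ we have $f_\pm\approx1$ and
$z=O(1)$. So for $r\ge R_2$,
\[|z(r)|\les r^{-3/2}+\int_{R_2}^r|e_\pm(\varrho)|\,y_0(\varrho)
e^{-y_0(\varrho)(r-\varrho)}d\varrho .\]
Thus $\int_{R_2}^\infty|z|\,dr\les1$, and $f_\pm\approx\Psi(\la r)$ for $r\ge R_2$. In
particular $f_-\le Cf_+$ everywhere.

Solve the Dirichlet problem in $B_R$ with boundary value $f_-(R)$. By the maximum
principle, the solution lies between $f_-$ and $Cf_+$. A subsequence converges as
$R\to\infty$, and we call the limit $\phi_\la$. The lower bound on $B_{R_2}$ follows from
Harnack's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blow}]
The argument is the test function method of \cite{ISW}. The solution is supported in
$\{r\le t+R_1\}$. Fix a smooth nonincreasing $\psi$ that is $1$ on $[0,\frac12]$ and $0$ on
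$[1,\infty)$. For $2\le T<T_\de$, put
\[\psi_T=\psi(t/T)^{2p'},\qquad I(T)=\int_{T/2}^T\!\int|u|^p\psi_T\,dV\,dt.\]
Let $\Theta>0$ satisfy $\Box_\g\Theta=0$ and $\pt\Theta\le0$. Test the equation against
$\psi_T\Theta$ and use H\"older's inequality. This gives
\begin{equation}\label{test}
\de\int u_1\Theta(0)+\iint|u|^p\psi_T\Theta\les
I(T)^{\frac1p}\big\|T^{-2}\Theta+T^{-1}|\pt\Theta|\big\|_{L^{p'}(T/2\le t\le T,\ r\le t+R_1)} .
\end{equation}
Let $\mu=d-\frac{(d-1)p}2$. For $\Theta=e^{-t}\phi_1$, the last norm is $O(T^{-\mu/p})$. For
$\Theta=1$, it is $O(T^{-2+(d+1)/p'})$. Hence
\begin{equation}\label{two}
\de^pT^\mu\les I(T)\les T^{d+1-2p'} .
\end{equation}
Since $d+1-2p'-\mu=\frac{(d-1)p^2-(d+1)p-2}{2(p-1)}$, this proves the case $p<p_c$.

Now let $p=p_c$, so that $\mu=\frac{d-1}2-\frac1p>0$. With $\tau=t+R_1+1$, take
\[\Theta=\sum_{\la=2^{-j},\ j\ge0}\la^\mu e^{-\la\tau}\phi_\la .\]
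For $r\le t+R_1$, Lemma \ref{eig} gives
\[\Theta\approx\tau^{-\mu},\qquad|\pt\Theta|\les\tau^{-\frac{d-1}2}(\tau-r)^{-1/p'}.\]
So the last norm in \eqref{test} is $O(T^{-\mu/p}(\ln T)^{1/p'})$.

Put $y_n=2^{-n\mu}I(2^n)$ and $S_n=y_1+\dots+y_n$. By \eqref{two}, $S_n\gtrsim n\de^p$. By
\eqref{test} with $T=2^n$, we have $S_n\les y_n^{1/p}n^{1/p'}$. Therefore
\[S_{n-1}^{1-p}-S_n^{1-p}\ge(p-1)y_nS_n^{-p}\gtrsim n^{1-p}.\]
If $2^{2N}<T_\de$, we may sum over $N<n\le2N$. This gives
$(N\de^p)^{1-p}\gtrsim N^{2-p}$, that is, $N\les\de^{-p(p-1)}$.
\end{proof}

Finally we show that Theorem \ref{thm-ag} is optimal, following \cite{Zh01}. Let $d=3$ and
$\Box_\g u=(\pt u)^2$, with data $(0,\de u_1)$, where $u_1\ge0$ and $u_1\not\equiv0$. With
$\Theta=e^{-t}\phi_1$, put
\[G=\int\pt u\,\Theta\,dV,\qquad H=\int(\pt u+u)\Theta\,dV.\]
Then
\[H'=\int(\pt u)^2\Theta\,dV\ge0,\qquad(2G-H)'+2(2G-H)=H' .\]
Since $G(0)=H(0)>0$, it follows that $2G\ge H>0$. By Lemma \ref{eig},
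$\int_{r\le t+R_1}\Theta\,dV\les1+t$. So the Schwarz inequality gives
$H'\gtrsim H^2/(1+t)$. As $H(0)\approx\de$, the lifespan is at most $\exp(C/\de)$.

\end{document}
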